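\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{enumerate}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\Q}{\mathscr{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\DeclareMathOperator*{\osc}{osc}

\title[A direct approach to Hanoi-type quantum graphs]{A direct approach to the energy and spectrum of Hanoi-type fractal quantum graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This note gives short, self-contained proofs of the theorems of Alonso-Ruiz, Kelleher and Teplyaev on the energy and the eigenvalue counting function of the Hanoi attractor and its higher dimensional versions. We first check the axioms of a resistance form directly on the space $H^1$, using one oscillation inequality and no approximating networks. We then bound the counting function from below by a number of disjoint sine arches, and from above by the size of a finite set of points. The two bounds have the same main term, and all three asymptotic regimes follow by summing one geometric series.
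\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A quantum graph is a network of intervals carrying the one dimensional Dirichlet integral, see \cite{BK13}. When infinitely many intervals accumulate on a Cantor set, it is no longer clear that the sum of these integrals is a good energy, or that the eigenvalues obey Weyl's law. The basic example is the \emph{Hanoi attractor}, or stretched Sierpi\'nski gasket, shown in Figure~\ref{fig}. Alonso-Ruiz, Kelleher and Teplyaev \cite{AKT16} proved that its energy is a resistance form in the sense of Kigami \cite{Kig01,Kig12}. They also found three regimes of eigenvalue growth, depending on how length and mass scale.

\begin{figure}[htb]
\begin{tikzpicture}[scale=2]
\draw (90:1)--(210:1)--(330:1)--cycle;
\foreach \ta in {90,210,330}{
 \begin{scope}[shift={(\ta:0.6)},scale=0.4]
 \draw (90:1)--(210:1)--(330:1)--cycle;
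 \foreach \tb in {90,210,330}{
  \begin{scope}[shift={(\tb:0.6)},scale=0.4]
  \draw (90:1)--(210:1)--(330:1)--cycle;
  \foreach \tc in {90,210,330}{
   \begin{scope}[shift={(\tc:0.6)},scale=0.4]
   \draw (90:1)--(210:1)--(330:1)--cycle;
   \end{scope}}
  \end{scope}}
 \end{scope}}
\node[left] at (210:1) {$p_1$};
\node[right] at (330:1) {$p_2$};
\node[above] at (90:1) {$p_3$};
\node[below] at (0,-0.5) {$e_{12}$};
\end{tikzpicture}
\caption{The first levels of the Hanoi attractor.}
\label{fig}
\end{figure}

The construction of the form in \cite{AKT16} passes through two monotone sequences of effective resistances, the Delta-Y transform, and Kigami's theorem on compatible sequences of finite networks. The domain is identified afterwards. Compatible sequences also underlie the later classification of the completely symmetric forms in \cite{AFK18}. The eigenvalue estimates of \cite{AKT16}, like those of \cite{AF17,Hau17} for other energies and measures, use Dirichlet--Neumann bracketing in the manner of \cite{KL93,Kaj10}. This requires auxiliary Dirichlet forms on the cells and estimates for their eigenvalues under both boundary conditions. Finer information has been obtained from renewal theory, see \cite{HN03,Hau18}.

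Two observations make these tools unnecessary for the theorems of \cite{AKT16} considered here. First, the whole side of every cell is a straight segment in the attractor, and finite energy functions are by definition absolutely continuous along it. Chaining along sides bounds the oscillation by the energy, and the resistance form axioms follow at once. Second, the edges alone already supply enough test functions to give the right lower bound in every regime. The matching upper bound comes from asking a function to vanish at finitely many points. Thus no operator on a cell is ever introduced, and discreteness of the spectrum is a by-product.

The ingredients have a history. The decomposition into cells and edges, which is that of bracketing, and the functions that are constant on cells are taken from \cite{AKT16}. Chaining is standard in analysis on fractals \cite{Kig01}. Estimating eigenvalues by partitioning and interpolation goes back to Birman and Solomyak \cite{BS67}, see \cite{Sol02} for metric graphs of finite length. Our main term is the counting function of a fractal string, as studied by Lapidus and Pomerance \cite{LP93}. Our contribution is the short route through these ideas.

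\section{Main Results}\label{sec-main}

We treat all dimensions at once. Fix an integer $b\geq3$, called $N_0$ in \cite{AKT16}, and $\alpha\in(0,1)$. Put
\[
\A=\{1,\dots,b\},\qquad M=\frac{b(b-1)}2,\qquad r=\frac{1-\alpha}2 .
\]
Let $V_0=\{p_1,\dots,p_b\}$ be the vertices of a regular simplex $T\subset\R^{b-1}$ with side length $1$. Let $F_i(y)=p_i+r(y-p_i)$, and let $e_{ij}=[F_i(p_j),F_j(p_i)]$ be the middle part of $[p_i,p_j]$, of length $\alpha$. The space $X$ is the nonempty compact set determined by
\[
X=\bigcup_{i\in\A}F_i(X)\cup\bigcup_{i<j}e_{ij}.
\]
The Hanoi attractor is the case $b=3$. For a word $w\in\A^n$ write $F_w=F_{w_1}\circ\dots\circ F_{w_n}$. We call $X_w=F_w(X)$ an \emph{$n$-cell}, the points $F_w(p_i)$ its \emph{corners}, and the segments $F_w([p_i,p_j])$ its \emph{sides}. The segments $F_w(e_{ij})$ are the \emph{edges of level $n$}. There are $Mb^n$ of them, each of length $\alpha r^n$.

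\begin{definition}
The space $H^1(X)$ consists of those $u\in C(X)$ that are of class $H^1$ on every straight segment contained in $X$ and have $\E(u):=\E(u,u)<\infty$, where
\[
\E(u,v)=\sum_{\text{edges }e}\ \int_e u'v'\,d\ell .
\]
Here $\ell$ is length and the prime is the derivative with respect to length.
\end{definition}

Section~\ref{sec-geom} shows that the edges fill every segment in $X$ up to a null set, so $\E$ is the integral over all segments used in \cite{AKT16}.

A quadratic form $\Q$ with domain $\D\subset C(X)$ \emph{satisfies the scaling relation} if the following holds. A function $u\in C(X)$ lies in $\D$ exactly when all $u\circ F_i$ lie in $\D$ and $u$ is $H^1$ on all $e_{ij}$, and in that case
\begin{equation}\label{e-scaling}
\Q(u)=\sum_{i\in\A}r^{-1}\Q(u\circ F_i)+\sum_{i<j}\int_{e_{ij}}|u'|^2\,d\ell .
\end{equation}
In Section~\ref{sec-energy} we prove the first result, which for $b=3$ is \cite[Theorem 2.1]{AKT16}.

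\begin{theorem}\label{thm-energy}
The pair $(\E,H^1(X))$ is a resistance form on $X$, and it is the only one that satisfies the scaling relation.
\end{theorem}

Section~\ref{sec-spec} is about eigenvalues. Fix $\beta\in(0,1/M)$ and put $s=(1-M\beta)/b$, so that $0<rs<1/(2b)$. The weakly self-similar measure $\mu$ spreads mass $\beta s^n$ uniformly over each edge of level $n$. It has total mass $M\beta/(1-bs)=1$, and $\mu(X_w)=s^n$ for $w\in\A^n$. Let $N_N(x)$ and $N_D(x)$ count, with multiplicity, the eigenvalues $\leq x$ of $\E$ in $L^2(X,\mu)$ with domain $H^1(X)$ and $H^1_0(X)=\{u\in H^1(X):u|_{V_0}=0\}$, respectively.

\begin{theorem}\label{thm-spec}
Both spectra are discrete. Let $N$ be either $N_D$ or $N_N$, and let $\delta=\frac{\log b}{-\log(rs)}$. As $x\to\infty$,
\begin{enumerate}[\upshape(i)]
\item if $0<rs<1/b^2$, then $\delta<1/2$ and
\[
N(x)=\frac{M\sqrt{\alpha\beta}}{\pi(1-b\sqrt{rs})}\,x^{1/2}+O(x^{\delta});
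\]
\item if $rs=1/b^2$, then
\[
N(x)=\frac{M\sqrt{\alpha\beta}}{2\pi\log b}\,x^{1/2}\log x+O(x^{1/2});
\]
\item if $1/b^2<rs<1/(2b)$, then there are $C_1,C_2>0$ such that, for all large $x$,
\[
C_1x^{\delta}\leq N_D(x)\leq N_N(x)\leq C_2x^{\delta}.
\]
\end{enumerate}
Consequently the spectral dimension $d_S=2\lim_{x\to\infty}\log N(x)/\log x$ equals $\max\{1,2\delta\}$.
\end{theorem}

This contains \cite[Theorem 2.2]{AKT16}, where $b=3$, and \cite[Theorem 2.3]{AKT16}, where $b$ is arbitrary. Part (i) is printed there as a two-sided bound with the same constant on both sides. An integer valued function can satisfy this only asymptotically, and that asymptotic equality is what we prove. The heat kernel estimates and the abstract existence criterion of \cite[Sections 7 and 8]{AKT16} are separate results and are not treated here.

\section{Basics on intervals and quadratic forms}

Besides standard properties of Hilbert spaces and of $H^1$ on an interval, we use two classical facts. The first is Wirtinger's inequality: if $u\in H^1([0,h])$ vanishes at $0$ and $h$, then
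\begin{equation}\label{e-wirt}
\int_0^h|u'|^2\,dy\geq\frac{\pi^2}{h^2}\int_0^h u^2\,dy,
\end{equation}
with equality for the \emph{sine arch} $u(y)=\sin(\pi y/h)$.

The second is the variational principle. Let $(\Q,\D)$ be a closed, densely defined, non-negative form in a Hilbert space. Let $N(x)$ be the rank of the spectral projection of its operator for the interval $[0,x]$. Then
\begin{equation}\label{e-var}
N(x)=\sup\big\{\dim L:\ L\subset\D\text{ is a subspace on which }\Q(u)\leq x\norm{u}^2\big\}.
\end{equation}
Indeed, the range of the projection is such a subspace, and every nonzero $u\in\D$ orthogonal to it has $\Q(u)>x\norm u^2$. If $N(x)$ is finite for all $x$, the spectrum is discrete and $N$ is the eigenvalue counting function.

\section{Geometry of Hanoi attractors}\label{sec-geom}

We have $V_0\subset X\subset T$. Since $r<1/2$, the simplices $F_i(T)$ are pairwise disjoint. The segments $e_{ij}$ are also pairwise disjoint, they miss $V_0$, and they meet these simplices only at their endpoints. Let $J_m$ be the set of edges of level less than $m$. Iteration gives the following picture:
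\begin{itemize}
\item $X$ is the disjoint union of the $b^m$ $m$-cells and the interiors of the edges in $J_m$;
\item the endpoints of the edges in $J_m$ are distinct corners of $m$-cells, and for $m\geq1$ every $m$-cell contains at least one of them.
\end{itemize}
An $m$-cell has diameter $r^m$ and contains edges, so the union of all edges is dense in $X$.

\begin{lemma}\label{lem-sides}
Every side lies in $X$ and is, up to a set of length zero, a union of edges. Every straight segment in $X$ is contained in a side.
\end{lemma}

\begin{proof}
Applying the identity
\begin{equation}\label{e-side}
[p_i,p_j]=F_i([p_i,p_j])\cup e_{ij}\cup F_j([p_i,p_j])
\end{equation}
$m$ times writes $[p_i,p_j]$ as a union of edges and $2^m$ intervals of length $r^m$. As $(2r)^m\to0$ and $X$ is closed, the first claim follows for $[p_i,p_j]$, and hence for its images under the maps $F_w$.

Given a segment $I\subset X$, rescale the smallest cell containing it, so that $I$ lies in no $1$-cell. Being connected, $I$ meets the interior of some $e_{ij}$. This interior is open in $X$, so $I$ overlaps $e_{ij}$ in a segment. Hence $I$ lies on the line through $p_i$ and $p_j$, which meets $T$ in $[p_i,p_j]$.
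\end{proof}

By the lemma and the Cauchy--Schwarz inequality, every $u\in H^1(X)$ and every segment $[p,q]\subset X$ satisfy
\begin{equation}\label{e-seg}
\int_{[p,q]}|u'|^2\,d\ell\leq\E(u)\qquad\text{and}\qquad|u(p)-u(q)|^2\leq|p-q|\,\E(u).
\end{equation}

\section{The energy as a resistance form}\label{sec-energy}

We recall Kigami's definition \cite{Kig01,Kig12}.

\begin{definition}
A non-negative symmetric bilinear form $\Q$ on a linear space $\D$ of real functions on $X$ is a \emph{resistance form} if
\begin{enumerate}[(RF1)]
\item $\D$ contains the constants, and these are exactly the functions with $\Q(u)=0$;
\item $\D$ modulo constants is complete in the norm $\Q^{1/2}$;
\item $\D$ separates the points of $X$;
\item $R_\Q(p,q)=\sup\{|u(p)-u(q)|^2:u\in\D,\ \Q(u)\leq1\}$ is finite for all $p,q\in X$;
\item if $u\in\D$, then $\bar u=\min\{\max\{u,0\},1\}\in\D$ and $\Q(\bar u)\leq\Q(u)$.
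\end{enumerate}
\end{definition}

\subsection{Oscillation and scaling}

Write $\osc_Y u=\sup_{p,q\in Y}|u(p)-u(q)|$. Both theorems rest on the next estimate.

\begin{lemma}\label{lem-osc}
Every $u\in H^1(X)$ satisfies $\osc_X u\leq8\,\E(u)^{1/2}$.
\end{lemma}

\begin{proof}
Let $G_n$ be the union of the sides of all cells of level at most $n$. Any two points of $G_0$ are joined by at most three segments in $X$ of length at most $1$, so $\osc_{G_0}u\leq3\,\E(u)^{1/2}$ by \eqref{e-seg}. For $n\geq1$, a side of an $n$-cell has length $r^n$, and its endpoints lie in $G_{n-1}$ because $F_{wi}(p_j)\in F_w([p_i,p_j])$. Using \eqref{e-seg} again,
\[
\osc_{G_n}u\leq\osc_{G_{n-1}}u+2r^{n/2}\,\E(u)^{1/2}.
\]
Now $3+2\sum_{n\geq1}2^{-n/2}<8$, the set $\bigcup_nG_n$ is dense, and $u$ is continuous.
\end{proof}

\begin{lemma}\label{lem-scaling}
The form $(\E,H^1(X))$ satisfies the scaling relation.
\end{lemma}

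\begin{proof}
By Lemma~\ref{lem-sides} and \eqref{e-side}, each segment in $X$ splits into at most three segments, each inside a $1$-cell or some $e_{ij}$. A continuous function is $H^1$ on the segment exactly when it is $H^1$ on these pieces. Moreover, each edge of positive level is $F_i(e)$ for exactly one index $i$ and one edge $e$, and $\int_{F_i(e)}|u'|^2\,d\ell=r^{-1}\int_e|(u\circ F_i)'|^2\,d\ell$. Summing over edges gives \eqref{e-scaling}, with one side finite exactly when the other is.
\end{proof}

If $(\Q,\D)$ satisfies the scaling relation, iteration gives
\begin{equation}\label{e-iter}
\Q(u)=\sum_{w\in\A^m}r^{-m}\Q(u\circ F_w)+\sum_{e\in J_m}\int_e|u'|^2\,d\ell,
\end{equation}
together with the corresponding description of $\D$. Let $\F_m$ be the space of functions on $X$ that are constant on each $m$-cell and $H^1$ on each closed edge in $J_m$. These functions are continuous, and $\F_m\subset\F_{m+1}$. Put $\F_*=\bigcup_m\F_m$. If $\Q$ also satisfies (RF1), it follows that
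\begin{equation}\label{e-core}
\F_*\subset\D\qquad\text{and}\qquad\Q=\E\ \text{ on }\F_* .
\end{equation}

\subsection{Proof of Theorem~\ref{thm-energy}}

\subsubsection{The axioms}
Lemma~\ref{lem-osc} gives (RF1) and (RF4). Property (RF5) holds because on every segment $\bar u$ is $H^1$ and $|\bar u'|\leq|u'|$ almost everywhere.

For (RF2), let $(u_k)$ be $\E$-Cauchy, normalized by $u_k(p_1)=0$. By Lemma~\ref{lem-osc} it converges uniformly to some $u\in C(X)$. By \eqref{e-seg} it also converges in $H^1$ of each segment. Fatou's lemma for the sum over edges gives $\E(u-u_k)\leq\liminf_l\E(u_l-u_k)$. Hence $u\in H^1(X)$ and $\E(u-u_k)\to0$.

For (RF3), given $p\neq q$, choose $m$ so that no $m$-cell contains both. A function in $\F_m$ may take arbitrary values on the $m$-cells and at finitely many interior points of edges in $J_m$. So $\F_m$, which lies in $H^1(X)$ by \eqref{e-core}, separates $p$ from $q$.

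\subsubsection{Uniqueness}
This part is not needed in Section~\ref{sec-spec}. Let $(\Q,\D)$ be any resistance form satisfying the scaling relation. Then $\D_0=\{u\in\D:u(p_1)=0\}$ is a Hilbert space under $\Q$, and point evaluations are continuous on it by (RF4). We claim that $\F_*\cap\D_0$ is dense in $\D_0$.

Given $u\in\D_0$, define $u_m\in\F_m\cap\D_0$ to be equal to $u(F_w(p_1))$ on each $m$-cell $X_w$, and such that $v_m=u_m-u$ is affine on each edge in $J_m$. Since $u$ is uniformly continuous, $u_m\to u$ uniformly. With $K=\max_iR_\Q(p_1,p_i)$ we have $v_m(F_w(p_i))^2\leq K\Q(u\circ F_w)$. The edges in $J_m$ have length at least $\alpha r^m$ and end at distinct corners, so by \eqref{e-iter}
\[
\sum_{e\in J_m}\int_e|v_m'|^2\,d\ell\leq\frac{2}{\alpha r^m}\sum_{w\in\A^m}\sum_{i\in\A}v_m(F_w(p_i))^2\leq\frac{2bK}{\alpha}\,\Q(u).
\]
Thus $\Q(u_m)=\sum_{e\in J_m}\int_e|u'+v_m'|^2\,d\ell$ is bounded in $m$. A subsequence of $(u_m)$ converges weakly, and evaluating at points shows that its limit is $u$. The weak closure of a subspace is its norm closure, so the claim follows.

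By the claim and \eqref{e-core}, $\D_0$ is the set of pointwise limits of $\E$-Cauchy sequences in $\F_*$ that vanish at $p_1$, and $\Q$ is the limit of $\E$ along such sequences. This description does not involve $\Q$, which proves uniqueness.\qed

\begin{remark}
The last argument identifies $H^1(X)$ with the completion of $\F_*$, which is how the form is obtained in \cite{AKT16}. Also, $R_\E$ induces the Euclidean topology. Indeed, any $q$ close enough to $p$ shares with $p$ an $m$-cell or an edge in $J_m$. Then $R_\E(p,q)\leq\max\{64r^m,|p-q|\}$ by Lemma~\ref{lem-osc}, \eqref{e-iter} and \eqref{e-seg}. So the identity map from the compact space $X$ to $(X,R_\E)$ is continuous, hence a homeomorphism.
\end{remark}

\section{Spectral asymptotics}\label{sec-spec}

The measure $\mu$ has full support, so $H^1(X)$ embeds in $L^2(X,\mu)$, whose norm we denote by $\norm\cdot$. Lemma~\ref{lem-osc} gives $\sup|u|\leq\norm u+8\,\E(u)^{1/2}$. Together with (RF2), this shows that $\E$ is closed on $H^1(X)$ and on $H^1_0(X)$. Both spaces contain the smooth functions supported inside an edge. They are therefore dense, because $\mu$ is carried by the edges. So \eqref{e-var} applies to $N_N$ and $N_D$, and in particular $N_D\leq N_N$.

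Fix $x\geq1$ and put
\[
\rho=\sqrt{rs},\qquad t=\frac{\sqrt{\alpha\beta x}}{\pi},\qquad k_n=\lfloor t\rho^n\rfloor,\qquad S(x)=M\sum_{n\geq0}b^nk_n .
\]
Let $m\geq1$ be the least integer with $64(rs)^mx<1$. Since $b=(rs)^{-\delta}$ and $\alpha\beta<1$,
\begin{equation}\label{e-m}
(64x)^\delta<b^m\leq b\,(64x)^\delta\qquad\text{and}\qquad t\rho^m<1 .
\end{equation}
In particular $k_n=0$ for $n\geq m$.

Suppose that an edge of level $n$ is cut into $k$ equal parts, and that $u$ vanishes at both ends of one part $I$. Then $I$ has length $\alpha r^n/k$, and $d\mu=\beta s^n(\alpha r^n)^{-1}d\ell$ on $I$. So \eqref{e-wirt} becomes
\begin{equation}\label{e-piece}
\int_I|u'|^2\,d\ell\geq\frac{\pi^2k^2}{\alpha\beta(rs)^n}\int_Iu^2\,d\mu=x\Big(\frac{k}{t\rho^n}\Big)^2\int_Iu^2\,d\mu,
\end{equation}
with equality for the sine arch on $I$. The two bounds below correspond to $k=k_n+1$ and $k=k_n$.

\subsection*{Upper bound}

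\begin{lemma}\label{lem-upper}
$N_N(x)\leq S(x)+b^{m+1}$.
\end{lemma}

\begin{proof}
Cut each edge of level $n<m$ into $k_n+1$ equal parts, and let $Z$ be the set of endpoints of all these parts. Then
\[
\#Z=M\sum_{n<m}b^n(k_n+2)=S(x)+b^{m+1}-b .
\]
Let $u\in H^1(X)$ be nonzero and vanish on $Z$. On each part, \eqref{e-piece} holds with a constant larger than $x$, because $k_n+1>t\rho^n$. Each $m$-cell $X_w$ meets $Z$, so Lemma~\ref{lem-osc} gives $u^2\leq64\,\E(u\circ F_w)$ on $X_w$. As $\mu(X_w)=s^m$,
\[
r^{-m}\E(u\circ F_w)\geq\frac1{64(rs)^m}\int_{X_w}u^2\,d\mu,
\]
and this constant is also larger than $x$. Adding these finitely many inequalities and using \eqref{e-iter}, we get $\E(u)>x\norm u^2$. Hence the map $u\mapsto u|_Z$ is injective on every subspace $L$ in \eqref{e-var}, and $\dim L\leq\#Z$.
\end{proof}

\subsection*{Lower bound}

\begin{lemma}\label{lem-lower}
$N_D(x)\geq S(x)$.
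\end{lemma}

\begin{proof}
Whenever $k_n\geq1$, cut each edge of level $n$ into $k_n$ equal parts. On each part take the sine arch, extended by zero to $X$. These $S(x)$ functions lie in $\F_m\cap H^1_0(X)$. Their supports do not overlap, so they are orthogonal both for $\E$ and in $L^2(X,\mu)$. Each satisfies $\E(u)\leq x\norm u^2$, by the equality case of \eqref{e-piece} and $k_n\leq t\rho^n$. The same then holds on their span, and \eqref{e-var} applies.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm-spec}}]
Lemma~\ref{lem-upper} shows that both spectra are discrete. Removing the integer parts from the first $m$ terms of $S(x)$ changes it by $O(b^m)$, and $b^m=O(x^\delta)$ by \eqref{e-m}. So the two lemmas give
\begin{equation}\label{e-final}
N(x)=Mt\sum_{n=0}^{m-1}(b\rho)^n+O(x^\delta).
\end{equation}
If $b\rho\neq1$, we sum the series. Since $t(b\rho)^m<b^m$ by \eqref{e-m}, this yields
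\begin{equation}\label{e-summed}
N(x)=\frac{Mt}{1-b\rho}+O(x^\delta).
\end{equation}

(i) Here $b\rho<1$ and $\delta<1/2$, and \eqref{e-summed} is the assertion.

(ii) Here $b\rho=1$ and $\delta=1/2$. The sum in \eqref{e-final} equals $m$, and $m=\frac{\log x}{2\log b}+O(1)$ by \eqref{e-m}.

(iii) Here $b\rho>1$ and $\delta>1/2$, so \eqref{e-summed} gives $N_N(x)=O(x^\delta)$. For $t\geq1$, let $n$ be the last index with $k_n\geq1$. Then $\rho^{-(n+1)}>t$. Using Lemma~\ref{lem-lower}, $M\geq b$ and $b=\rho^{-2\delta}$, we obtain
\[
N_D(x)\geq Mb^n\geq b^{n+1}>t^{2\delta}=\Big(\frac{\alpha\beta}{\pi^2}\Big)^{\delta}x^\delta .
\]
The value of $d_S$ follows from (i)--(iii).
\end{proof}

\end{document}
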